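# Can We Color a Graph That We Have Already Colored? Inapproximability with Isomorphic Priors

Claude

*Autonomous unpublished manuscript*

## Abstract

Suppose that we know a 3-coloring of a graph. Can we color a relabeled copy of it with a million colors? Dorfman et al. introduced the Isomorphic-Priors model and showed that exact coloring is intractable in it unless Graph Isomorphism ($\mathsf{GI}$) is in $\mathsf P$. We strengthen this lower bound under the same assumption.

**(1)** For every constant $c$, it is hard to tell copies of a 3-colorable prior from graphs that are not $c$-colorable. Hence Coloring and Clique Cover have no constant-factor approximation in the model. The proof is an isomorphism-preserving gap reduction that does not use the PCP theorem.

**(2)** Arbitrarily large constants are the limit for reductions definable in counting logic, a class that contains ours. Such reductions from $\mathsf{GI}$ cannot give an unbounded gap for Coloring, or any constant gap for Max 3-SAT, MaxCut, Vertex Cover or Clique.

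Whether some other kind of reduction gives a full PCP theorem in the model remains open.

## 1 Introduction

If reusing an old solution exactly is hard, can we at least reuse it approximately? Dorfman, Döring, Herold, Neuen, Spoerhase, Nanongkai and Wu [DDH+26] ask which classical inapproximability results survive when an algorithm has already seen its input under different vertex names. We answer this question for coloring with a constant number of colors.

**Model: Algorithms with Isomorphic Priors.** An algorithm first preprocesses some *prior graphs* and their optimal values. It then receives a *query graph* $H$. It must return $\mathit{OPT}(H)$, except that it may abstain if $H$ is isomorphic to no prior. A $\rho$-approximation algorithm for a minimization problem may return any number in $[\mathit{OPT}(H),\rho\cdot\mathit{OPT}(H)]$, and may abstain under the same condition.

**Can We Create a Gap without Breaking Symmetry?** Lower bounds in this model need reductions that send isomorphic inputs to isomorphic outputs. No proof of the PCP theorem is known to have this property. Accordingly, the hardness theorem of [DDH+26, Theorem 1.4] covers exact problems, together with the elementary gaps for TSP and $k$-Center. For Coloring it separates three colors from four, which excludes ratios below $4/3$. The further approximation bounds in that paper assume that a PCP theorem holds in the model.

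### 1.1 Our Results

**Conditional Lower Bounds.** We replace $4/3$ by an arbitrary constant, without adding an assumption. Clique Cover is meant in Karp's sense of covering the vertices.

**Theorem 1.1 (Hardness of Approximate Coloring).** *Fix $c\ge3$. Unless $\mathsf{GI}\in\mathsf P$, no algorithm with polynomial preprocessing and query times distinguishes the copies of a 3-colorable prior from the graphs that are not $c$-colorable. This holds for a single prior that comes with an optimal coloring. In particular, neither Coloring nor Clique Cover has a constant-factor approximation in the Isomorphic-Priors model.*

*Unless $\mathsf{GI}\in\mathsf{coMA}$, the same is true for unbounded preprocessing, as long as the data structure has polynomial size and queries take polynomial time.*

Our main technical result is the reduction behind this theorem. A CNF formula has *width* $w$ if its clauses have at most $w$ literals.

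**Theorem 1.2 (An Isomorphism-Preserving Gap Reduction).** *Fix $c\ge3$, $g\ge1$ and $w\ge2$. There is a polynomial-time map $\Phi\mapsto\Gamma(\Phi)$ from formulas of width $w$ to simple graphs with the following properties.*

1. *If $\Phi\cong\Phi'$, then $\Gamma(\Phi)\cong\Gamma(\Phi')$.*
2. *From a satisfying assignment of $\Phi$ one can compute, in polynomial time, a homomorphism from $\Gamma(\Phi)$ to the odd cycle $C_{2g+1}$.*
3. *If $\Phi$ is unsatisfiable, then $\chi(\Gamma(\Phi))>c$.*

Since $g$ is arbitrary, this classifies all promise homomorphism problems for undirected graphs in the model. For fixed graphs $A\to B$, the task is to distinguish $H\to A$ from $H\not\to B$. It is easy if $A$ is bipartite or $B$ has a loop. In every other case it is hard in the sense of Theorem 1.1.

**Limits of Definable Reductions.** A standard way to preserve isomorphism is to build the output from constant-length tuples of vertices, using only properties visible to the Weisfeiler–Leman algorithm of some constant dimension. We call such reductions *definable* (Definition 8.1). Theorem 1.1 is the best that they can achieve for Coloring.

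**Theorem 1.3 (Informal).** *A definable reduction from $\mathsf{GI}$ that uses $k$-tuples cannot create a gap larger than $k+1$ for Coloring. It cannot create any constant gap for a Max-CSP of bounded arity, for Independent Set, for Clique, or for Vertex Cover.*

Theorem 1.3 is unconditional. It restricts a proof method and does not give algorithms for these problems.

### 1.2 Organization

Section 2 sketches the arguments, and Sections 3–5 contain open problems, related work and notation. Sections 6 and 7 prove the two halves of the soundness analysis. Section 8 treats definable reductions. Section 9 assembles the main theorems.

## 2 Overview

**The Graph.** For every small set $U$ of variables, let $X_U$ be the set of assignments to $U$ that violate no clause. A vertex gives a phase on the circle to each element of some $X_U$. Two vertices are adjacent if they are nearly antipodal. This gadget comes from the recent NP-hardness proof of OpenAI [OAI26], where it is placed on a Label Cover instance supplied by the PCP theorem. We place it on all small sets of variables, so that no arbitrary choice is made. The difficulty is that our input has no gap: some assignment may violate only one clause.

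**From Colorings to Lists (Details in Section 7).** A coloring yields an odd Lipschitz function that vanishes nowhere. By a junta theorem, each short sequence of sets receives a bounded list of local assignments. We interpolate between random phase vectors on sets $U_1,\dots,U_s$, using a simplex of coefficients. At each point of the simplex, at least one and at most $d$ assignments are influential. The topological Radon theorem then gives two disjoint subsequences whose lists agree on an assignment.

**From Lists to Assignments (Details in Section 6).** This agreement holds for *every* sequence of sets, which lets us choose the sequence adversarially. If the formula is unsatisfiable, any rule that selects local assignments can be forced to give both values to some variable. Using this repeatedly, we build a chain of sets in which earlier subsequences never agree with later ones. Ramsey's theorem then handles interleaved subsequences.

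**The Barrier (Details in Section 8).** Two Cai–Fürer–Immerman graphs differ by one twist, which can be moved anywhere. A definable reduction notices the twist only on tuples that touch it. For a suitable position of the twist, these tuples carry a negligible part of an optimal solution.

## 3 Open Problems

**A PCP Theorem with Isomorphic Priors.** Does $\mathsf{GI}\notin\mathsf P$ exclude an approximation scheme for Max 3-SAT in the model? By Theorem 1.3, a reduction proving this cannot be definable. Permutation group algorithms are one possible source of reductions that are not.

**Growing Palettes.** Can a copy of a 3-colored prior be colored with $O(\log n)$ colors, or with $n^{o(1)}$ colors, in polynomial time?

**Other Problems.** Neither of our theorems addresses approximation of Set Cover, Steiner Tree or Metric TSP.

## 4 Related Works

**Approximate Coloring.** Without priors, coloring a 3-colorable graph with five colors was shown NP-hard in [BBKO21]. In 2026, Fei, Minzer and Wang [FMW26] and OpenAI [OAI26] proved NP-hardness for every constant number of colors. Both proofs start from the PCP theorem, so neither gives a lower bound with isomorphic priors. The result of [OAI26] also excludes large independent sets. By Theorem 1.3, no definable reduction from $\mathsf{GI}$ can do that.

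Section 7 owes the following to [OAI26]:

- the phase vectors, the path metric and the edge rule;
- the odd Lipschitz functions and the bounds on their influential coordinates;
- the junta lists for subsequences, and the use of a coefficient equal to one to absorb a random shift.

That paper also separates the lists of earlier and later subsequences, and uses Ramsey's theorem in its alignment lemma. What we add is the covering argument of Section 7.3 and a proof of separation from unsatisfiability alone. As a by-product, we get a proof of the classical NP-hardness result that avoids the PCP theorem. We know of no earlier such proof.

**Combinatorial Gaps and Topology.** Barto and Kozik [BK22] showed that bounded, weakly consistent lists on all small sets of variables force a solution. This removes the PCP theorem from several hardness proofs, including the one for five colors. Lemmas 6.3 and 6.4 are a variant of their argument. We need an extension in which lists depend on sequences of sets. Earlier topological hardness proofs for coloring include [DRS05, KOWŽ23].

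**Graph Isomorphism and Definability.** Babai [Bab16] solved $\mathsf{GI}$ in quasipolynomial time, and a recent preprint gives time $n^{O(\log n)}$ [HJ26]. Atserias and Dawar [AD19] showed that definable *algorithms* cannot approximate several problems well. Theorem 1.3 concerns definable *reductions*, and uses the graphs of [CFI92].

## 5 Preliminaries

**Formulas.** Two formulas are isomorphic if they differ by renaming variables and reordering clauses and literals. For a set $U$ of variables of $\Phi$, let $X_U$ be the set of assignments $U\to\{0,1\}$ that satisfy every clause whose variables all lie in $U$. For $V\subseteq U$ and $A\subseteq X_U$, write $A|_V=\{\alpha|_V:\alpha\in A\}\subseteq X_V$. For a sequence $\mathbf U=(U_1,U_2,\dots)$, let $\mathbf U_I$ be the subsequence with indices in $I$.

**Metrics.** The circle $\mathbb T=\mathbb R/\mathbb Z$ has its usual distance. All product spaces, including $\mathbb R^c$, carry the sup metric $\|\cdot\|$. Random points of cubes and tori are uniform.

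Besides the finite Ramsey theorem, the reduction uses two known results.

**Theorem 5.1 (Austin [Aus16, Theorem 1.1]).** *For all $K,\gamma>0$ there is an integer $j$ such that, for every $N$, every $K$-Lipschitz function $[0,1]^N\to\mathbb R$ is within $L^1$-distance $\gamma$ of a function of at most $j$ coordinates.*

**Theorem 5.2 (Topological Radon Theorem [BB79]).** *Every continuous map from the $(n+1)$-dimensional simplex to $\mathbb R^n$ takes the same value at two points that lie in disjoint faces.*

We use them in the following forms. The number $c$ of colors is fixed throughout.

**Corollary 5.3.** *For all $K,\gamma>0$ there is an integer $\operatorname{jun}(K,\gamma)\ge1$ with the following property. Let $h:[0,1)^N\to\mathbb R^c$ be measurable, and suppose that $\|h(x)-h(y)\|\le K\|x-y\|+\gamma/2$ for all $x,y$. Then $\mathbb E\|h-h'\|\le\gamma$ for some function $h'$ of at most $\operatorname{jun}(K,\gamma)$ coordinates.*

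*Proof.* For each $i\in[c]$, the function $x\mapsto\inf_y\,(h_i(y)+K\|x-y\|)$ is $K$-Lipschitz and is within $\gamma/2$ of $h_i$ everywhere. Apply Theorem 5.1 to these $c$ functions with error $\gamma/(2c)$. ∎

The corollary also applies on $\mathbb T^N$, because the bijection $[0,1)\to\mathbb T$ preserves measure and does not increase distances.

Let $\Sigma=\{t\in[0,1]^s:\max_i t_i=1\}$. The *support* of $t$ is $\{i:t_i>0\}$.

**Corollary 5.4.** *Let $s=2d+1$, and let $O_1,\dots,O_N$ be an open cover of $\Sigma$ in which no point lies in more than $d$ sets. Then some $O_j$ contains two points with disjoint supports.*

*Proof.* Take a continuous partition of unity $(\phi_j)$ with $\phi_j=0$ outside $O_j$, and set
$$\Psi(t)=\sum_j\phi_j(t)\,(j,j^2,\dots,j^{2d-1}).$$
Rescaling identifies $\Sigma$ with the $2d$-dimensional simplex and preserves supports. Theorem 5.2 gives $t,t'$ with disjoint supports and $\Psi(t)=\Psi(t')$.

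At most $2d$ of the numbers $\delta_j=\phi_j(t)-\phi_j(t')$ are nonzero, and $\sum_j\delta_jj^e=0$ for $e=0,\dots,2d-1$. Vandermonde matrices are invertible, so every $\delta_j$ is zero. Any $j$ with $\phi_j(t)>0$ is as required. ∎

## 6 From Lists to Assignments (Combinatorial Arguments)

This section proves the statement that takes the place of the PCP theorem.

**Definition 6.1 (List System).** An *$(s,D,u)$-list system* for $\Phi$ assigns a nonempty list
$$A(\mathbf U)\subseteq X_{U_1\cap\dots\cap U_j},\qquad |A(\mathbf U)|\le D,$$
to every sequence $\mathbf U=(U_1,\dots,U_j)$ of sets of at most $u$ variables, where $1\le j\le s$.

The system is *intersecting* if the following holds for every such sequence of length $s$ and every $V\subseteq U_1\cap\dots\cap U_s$. There are disjoint nonempty $I,J\subseteq[s]$ with
$$A(\mathbf U_I)|_V\cap A(\mathbf U_J)|_V\ne\emptyset.$$

**Theorem 6.2.** *For all $w,s\ge2$ and $D\ge1$ there is an integer $u=u(w,s,D)$ such that every formula of width $w$ with an intersecting $(s,D,u)$-list system is satisfiable.*

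For the rest of this section, $\Phi$ is an **unsatisfiable** formula of width $w$.

### 6.1 Forcing Lists Apart

A family $\mathcal U$ of variable sets is *$b$-cofinal* if every set of at most $b$ variables is contained in some member of $\mathcal U$.

**Lemma 6.3.** *Let $b\ge1$, let $\mathcal U$ be $2wb$-cofinal, and fix $\alpha^U\in X_U$ for each $U\in\mathcal U$. Put $\mathcal U[y=v]=\{U\in\mathcal U:y\in U,\ \alpha^U(y)=v\}$.*

1. *For every variable $y$, at least one of $\mathcal U[y=0]$ and $\mathcal U[y=1]$ is $b$-cofinal.*
2. *For some variable $y$, both are $b$-cofinal.*

*Proof.* (1) Suppose that for each $v\in\{0,1\}$, some set $W_v$ of size at most $b$ lies in no member of $\mathcal U[y=v]$. Since $2b+1\le2wb$, some $U\in\mathcal U$ contains $W_0\cup W_1\cup\{y\}$. Either value of $\alpha^U(y)$ gives a contradiction.

(2) Otherwise, every variable $y$ has a value $v_y$ and a set $W_y$ of size at most $b$ that lies in no member of $\mathcal U[y=v_y]$. Define $\sigma(y)=1-v_y$.

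Given a clause, choose $U\in\mathcal U$ containing $W_y\cup\{y\}$ for each variable $y$ of the clause. This is possible because $w(b+1)\le2wb$. Then $\alpha^U$ agrees with $\sigma$ on these variables, and $\alpha^U$ satisfies the clause. Thus $\sigma$ satisfies $\Phi$, a contradiction. ∎

**Lemma 6.4.** *Let $q,E,b\ge1$, and put $a=(qE)^2$ and $b'=(2w)^ab$. Suppose that every set $U$ of size at most $b'$ has a nonempty list $\Lambda(U)\subseteq X_U$ of size at most $E$. Then there is a set $V$ of size at most $a$ with the following property. For every $W\supseteq V$ of size at most $b$, there are sets $U^1,\dots,U^q\supseteq W$ of size at most $b'$ such that $\Lambda(U^1)|_V,\dots,\Lambda(U^q)|_V$ are pairwise disjoint.*

*Proof.* Write each list as an $E$-tuple, repeating entries if necessary. Start with $V=\emptyset$, and let $\mathcal U^1,\dots,\mathcal U^q$ be copies of the family of all sets of size at most $b'$. For each quadruple $(p,i,p',i')$ with $1\le p<p'\le q$ and $i,i'\in[E]$, do the following.

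- Apply Lemma 6.3(2) to $\mathcal U^p$ and the $i$-th list entries, obtaining a variable $y$. Add $y$ to $V$.
- Apply Lemma 6.3(1) to $\mathcal U^{p'}$, the $i'$-th list entries and $y$, obtaining a value $v$.
- Replace $\mathcal U^{p'}$ by $\mathcal U^{p'}[y=v]$ and $\mathcal U^p$ by $\mathcal U^p[y=1-v]$.

From then on, the $i$-th entry of any member of $\mathcal U^p$ differs at $y$ from the $i'$-th entry of any member of $\mathcal U^{p'}$.

There are at most $a$ steps, and each loses a factor $2w$ in cofinality. All families are therefore $b$-cofinal at the end. Given $W$, choose any $U^p\in\mathcal U^p$ containing $W$. ∎

Two features of this lemma matter below. The set $V$ is chosen before $W$, and the bound on $|V|$ does not depend on $b$.

### 6.2 Separating Subsequences

**Lemma 6.5.** *For all $w,s,D,r$ there is an integer $u$, independent of $\Phi$, with the following property. For every $(s,D,u)$-list system $A$ for $\Phi$, there are sets $V\subseteq U_1\subseteq\dots\subseteq U_r$ of size at most $u$ such that*
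$$A(\mathbf U_I)|_V\cap A(\mathbf U_J)|_V=\emptyset$$
*for all nonempty $I,J\subseteq[r]$ of size at most $s$ with $\max I<\min J$.*

*Proof.* Set
$$q=2^rD+1,\qquad E=(2q)^rD,\qquad a=(qE)^2,$$
$$u_0=ra,\qquad u_i=(2w)^a(u_{i-1}+a),\qquad u=u_r.$$

**Backward Phase.** For $i=r,\dots,1$, we define a set $V_i$ of size at most $a$. We also give every set $W$ of size at most $u_{i-1}$ a menu of $q$ *level-$i$ successors*, which are supersets of $W$ of size at most $u_i$.

Suppose that this has been done for all levels above $i$. For $|U|\le u_i$, a *branch from $U$* is a sequence $(U_i,\dots,U_r)$ in which $U_i=U$ and each later $U_j$ is a level-$j$ successor of $U_{j-1}$. Let $\Lambda_i(U)$ be the union of the lists $A(\mathbf U_J)|_U$, over all branches from $U$ and all nonempty $J\subseteq\{i,\dots,r\}$ of size at most $s$. There are at most $q^r$ branches, so $1\le|\Lambda_i(U)|\le E$.

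Apply Lemma 6.4 to $\Lambda_i$ with $b=u_{i-1}+a$, and call the resulting set $V_i$. The level-$i$ successors of $W$ are the $q$ sets that the lemma provides for $W\cup V_i$.

**Forward Phase.** Put $U_0=V=V_1\cup\dots\cup V_r$, so that $|U_0|\le u_0$. Suppose that $U_0,\dots,U_{i-1}$ have been chosen. Let $B_i$ be the union of $A(\mathbf U_I)|_V$ over all nonempty $I\subseteq[i-1]$ of size at most $s$. Then $|B_i|<q$.

The $\Lambda_i$-lists of the $q$ level-$i$ successors of $U_{i-1}$ are pairwise disjoint on $V_i$, and hence on $V$. So we can choose a successor $U_i$ with $\Lambda_i(U_i)|_V\cap B_i=\emptyset$.

Finally, let $\max I<\min J=i$. Then $A(\mathbf U_I)|_V\subseteq B_i$. Since $(U_i,\dots,U_r)$ is a branch, we also have $A(\mathbf U_J)|_V\subseteq\Lambda_i(U_i)|_V$. The two lists are therefore disjoint. ∎

### 6.3 Proof of Theorem 6.2

Let $\lambda=s+1$ and $N=2s\lambda$. By Ramsey's theorem, choose $r$ such that every coloring of the $s$-subsets of $[r]$ with $4^sD^2$ colors has a homogeneous set of size $N$. Take $u$ from Lemma 6.5.

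Suppose that the unsatisfiable formula $\Phi$ has an intersecting $(s,D,u)$-list system. Take $V,U_1,\dots,U_r$ from Lemma 6.5, and enumerate $A(\mathbf U_I)|_V$ as $\alpha_1(I),\dots,\alpha_D(I)$, with repetitions if necessary.

For an $s$-set $S\subseteq[r]$ and $P\subseteq[s]$, let $S_P$ consist of the elements of $S$ whose ranks in $S$ lie in $P$. Since the system is intersecting, we can color $S$ by a quadruple $(P,Q,i,j)$, with $P,Q$ disjoint and nonempty, such that
$$\alpha_i(S_P)=\alpha_j(S_Q).\tag{1}$$
Pass to a homogeneous set, identify it with $[N]$ in increasing order, and let $(P,Q,i,j)$ be its color. Put $p=|P|\le s-1$ and
$$I_h=\{h+\lambda,\ h+2\lambda,\ \dots,\ h+p\lambda\}\qquad(0\le h\le p\lambda).$$

We claim that $\alpha_i(I_h)=\alpha_i(I_{h+1})$ for $h<p\lambda$. Consider the integer intervals
$$[\,h+e\lambda+2,\ h+(e+1)\lambda-1\,]\qquad(e=0,\dots,p).$$
They lie in $[N]$ and have $s-1$ elements each. Between consecutive intervals there is exactly one element of $I_h$ and one of $I_{h+1}$. We can therefore choose a set $R$ of $s-p$ elements from the intervals that occupies the ranks $[s]\setminus P$ in both $S=R\cup I_h$ and $S'=R\cup I_{h+1}$. Then $S_P=I_h$, $S'_P=I_{h+1}$ and $S_Q=S'_Q$, so (1) proves the claim.

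It follows that $\alpha_i(I_0)=\alpha_i(I_{p\lambda})$. But $\max I_0<\min I_{p\lambda}$, contradicting Lemma 6.5. ∎

## 7 From Colorings to Lists (Topological Arguments)

We choose the constants in the following order:
$$\varepsilon=\frac1{4g+2},\qquad L=\frac2\varepsilon,\qquad \tau=\frac1{\operatorname{jun}(L,1/2)},\qquad d=\operatorname{jun}(L,\tau/4),\qquad s=2d+1,$$
$$m=\Big\lceil\frac{16Ls}\tau\Big\rceil,\qquad \gamma=\frac{\tau}{4(m+1)^s},\qquad D=m^s\operatorname{jun}(sL,\gamma).$$
Let $M\ge4L/\gamma$ be an even integer. Let $u=u(w,s,D)$ be given by Theorem 6.2, and put $\ell=su$. All these numbers depend only on $c$, $g$ and $w$. We construct $\Gamma(\Phi)$ and prove the following.

**Theorem 7.1.** *If $\Gamma(\Phi)$ is $c$-colorable, then $\Phi$ has an intersecting $(s,D,u)$-list system.*

### 7.1 The Reduction

Let $\mathbb T_M\subseteq\mathbb T$ consist of the multiples of $1/M$. A *point* is a pair $(U,x)$, where $U$ is a set of at most $\ell$ variables and $x\in\mathbb T_M^{X_U}$. Whenever $V\subseteq U$, including when $V=U$, join $(U,x)$ and $(V,y)$ by an undirected *link* of length
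$$\max_{\alpha\in X_U}|x(\alpha)-y(\alpha|_V)|.$$
An empty maximum is zero. Let $\operatorname{dist}$ be the shortest-path distance along links. It is finite, because every point is linked to every point with $V=\emptyset$.

For a point $p$, let $\bar p$ be obtained by adding $1/2$ to all phases. This involution preserves $\operatorname{dist}$. Call $p$ and $p'$ *adjacent* if
$$\operatorname{dist}(\bar p,p')\le\varepsilon.$$
This relation is symmetric. If some point is adjacent to itself, let $\Gamma(\Phi)=K_{c+1}$. Otherwise, let $\Gamma(\Phi)$ be the graph on all points with this adjacency.

**Lemma 7.2.** *The map $\Gamma$ is computable in polynomial time and satisfies properties 1 and 2 of Theorem 1.2.*

*Proof.* A formula with $n$ variables has at most $(n+1)^\ell M^{2^\ell}$ points, and link lengths are multiples of $1/M$. So the construction takes polynomial time. An isomorphism of formulas induces a bijection of points that preserves link lengths and commutes with $p\mapsto\bar p$. This proves property 1.

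Let $\sigma$ satisfy $\Phi$, and define $\operatorname{ev}(U,x)=x(\sigma|_U)$. Along a link, $\operatorname{ev}$ changes by at most the length of the link. Also, $\operatorname{ev}(\bar p)=\operatorname{ev}(p)+1/2$. Adjacent points therefore satisfy
$$|\operatorname{ev}(p)-\operatorname{ev}(p')|\ge\frac12-\varepsilon=\frac g{2g+1}.$$
In particular, no point is adjacent to itself.

Divide $\mathbb T$ into $2g+1$ equal half-open arcs, and map $p$ to the index of the arc containing $\operatorname{ev}(p)$. The indices of adjacent points differ by $\pm g$ modulo $2g+1$. Since $\gcd(g,2g+1)=1$, the pairs of indices with this difference form a cycle of length $2g+1$. ∎

### 7.2 Influential Assignments

Suppose that $\Gamma(\Phi)$ has a proper coloring with classes $P_1,\dots,P_c$. Then no point is adjacent to itself. In particular $X_U\ne\emptyset$ whenever $|U|\le\ell$, since otherwise the only point $p$ over $U$ would equal $\bar p$.

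Define $f(p)\in\mathbb R^c$ by
$$f_i(p)=\frac{\operatorname{dist}(\bar p,P_i)-\operatorname{dist}(p,P_i)}{\varepsilon},$$
with $f_i=0$ if $P_i$ is empty. Then $f$ is $L$-Lipschitz and $f(\bar p)=-f(p)$. If $p\in P_i$, then $p$ is adjacent to no point of $P_i$, so $f_i(p)>1$.

For $x\in\mathbb T^{X_U}$, let $F_U(x)=f(U,\lfloor x\rfloor)$, where $\lfloor x\rfloor$ rounds each phase down to $\mathbb T_M$. Since $M$ is even and $2L/M\le\gamma/2$, we have
$$F_U(x+\tfrac12)=-F_U(x),\qquad \|F_U(x)\|\ge1,\tag{2}$$
$$\|F_U(x)-F_U(x')\|\le L\|x-x'\|+\gamma/2.\tag{3}$$

For $V\subseteq U$, we regard $y\in\mathbb T^{X_V}$ as the vector $\alpha\mapsto y(\alpha|_V)$ on $X_U$. This does not increase distances. After rounding, the two versions of $y$ are joined by a link of length zero, so $F_U(y)=F_V(y)$. We can therefore omit the subscript of $F$.

Fix $V\subseteq U$ with $|U|\le\ell$. For $x\in\mathbb T^{X_U}$ and $\alpha\in X_V$, define
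$$\operatorname{Inf}_\alpha(x)=\mathbb E_{z\in\mathbb T^{X_V}}\big\|F(x+z)-F(x+z+\tfrac12\mathbf 1_\alpha)\big\|.$$
If a function $h'(z)$ does not depend on the coordinate $\alpha$, the triangle inequality gives
$$\operatorname{Inf}_\alpha(x)\le2\,\mathbb E_z\|F(x+z)-h'(z)\|.\tag{4}$$

**Lemma 7.3.** *For all $x,x'\in\mathbb T^{X_U}$:*

1. *Some $\alpha\in X_V$ has $\operatorname{Inf}_\alpha(x)\ge\tau$.*
2. *At most $d$ assignments $\alpha\in X_V$ have $\operatorname{Inf}_\alpha(x)>\tau/2$.*
3. *Every $\alpha\in X_V$ satisfies $|\operatorname{Inf}_\alpha(x)-\operatorname{Inf}_\alpha(x')|\le2L\|x-x'\|+\gamma$.*

*Proof.* Let $h(z)=F(x+z)$. By (3) and $\gamma<\tau/4\le1/4$, Corollary 5.3 applies to $h$ with error $1/2$ and with error $\tau/4$.

With error $1/2$, it gives a set $S$ of at most $1/\tau$ coordinates. Adding $1/2$ to all coordinates outside $S$ leaves the approximating function unchanged, so it changes $h$ by at most $1$ in expectation. Next add $1/2$ to the coordinates in $S$, one at a time. By (2) and translation invariance,
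$$2\le\mathbb E\|h(z)-h(z+\tfrac12)\|\le1+\sum_{\alpha\in S}\operatorname{Inf}_\alpha(x).$$
This proves the first statement.

With error $\tau/4$, the corollary gives at most $d$ coordinates. By (4), all other coordinates have influence at most $\tau/2$. The third statement follows by applying (3) twice. ∎

### 7.3 Proof of Theorem 7.1

**The Lists.** Let $\mathbf U=(U_1,\dots,U_j)$ be a sequence of at most $s$ sets of size at most $u$. Their union has size at most $\ell$. For $t\in\{1/m,2/m,\dots,1\}^j$, define
$$h_{\mathbf U,t}(\theta)=F\Big(\sum_{i=1}^jt_i\theta_i\bmod1\Big),\qquad\theta_i\in[0,1)^{X_{U_i}}.$$
The coordinates of $\theta$ are the pairs $(i,\beta)$ with $\beta\in X_{U_i}$.

By (3), Corollary 5.3 applies with $K=sL$. Fix a function $h'_{\mathbf U,t}$ of at most $\operatorname{jun}(sL,\gamma)$ coordinates with $\mathbb E\|h_{\mathbf U,t}-h'_{\mathbf U,t}\|\le\gamma$. Let $A(\mathbf U)$ consist of the restrictions $\beta|_{U_1\cap\dots\cap U_j}$, over all $t$ and all coordinates $(i,\beta)$ used by $h'_{\mathbf U,t}$. If this list is empty, add an arbitrary element of $X_{U_1\cap\dots\cap U_j}$.

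This defines an $(s,D,u)$-list system. To show that it is intersecting, fix $\mathbf U=(U_1,\dots,U_s)$ and $V\subseteq\bigcap_iU_i$. Influences below refer to $V$ and $U=\bigcup_iU_i$.

**Influential Assignments Are Listed.** For $t\in\Sigma$, write $x_\theta(t)=\sum_it_i\theta_i\bmod1$. Let $\Sigma_m$ consist of the points of $\Sigma$ whose coordinates are multiples of $1/m$.

Consider $t\in\Sigma_m$ with support $I$, and choose $i$ with $t_i=1$. For $z\in\mathbb T^{X_V}$, obtain $\theta^z$ from $\theta$ by replacing each $\theta_i(\beta)$ with $\theta_i(\beta)+z(\beta|_V)\bmod1$. Then $x_{\theta^z}(t)=x_\theta(t)+z$. For each fixed $z$, the map $\theta\mapsto\theta^z$ preserves the uniform measure. Hence
$$e_t(\theta)=\mathbb E_z\big\|F(x_\theta(t)+z)-h'_{\mathbf U_I,t_I}(\theta^z_I)\big\|$$
has expectation at most $\gamma$ over $\theta$.

Fix one $\theta$ with $\sum_{t\in\Sigma_m}e_t(\theta)\le(m+1)^s\gamma=\tau/4$, and write $x(t)=x_\theta(t)$. The function $z\mapsto h'_{\mathbf U_I,t_I}(\theta^z_I)$ depends only on coordinates in $A(\mathbf U_I)|_V$. By (4), every $t\in\Sigma_m$ with support $I$ satisfies
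$$\operatorname{Inf}_\alpha(x(t))>\tau/2\quad\Longrightarrow\quad\alpha\in A(\mathbf U_I)|_V.\tag{5}$$

**The Cover.** For $\alpha\in X_V$, let
$$O_\alpha=\{t\in\Sigma:\ \operatorname{Inf}_\alpha(x(t^*))\ge\tau\text{ for some }t^*\in\Sigma\text{ with }\|t-t^*\|<1/m\}.$$
These sets are open, and they cover $\Sigma$ by Lemma 7.3(1).

Let $\lceil t\rceil\in\Sigma_m$ be obtained by rounding the coordinates of $t$ up to multiples of $1/m$. It has the same support as $t$. If $t\in O_\alpha$ with witness $t^*$, then $\|x(\lceil t\rceil)-x(t^*)\|\le2s/m$. Lemma 7.3(3) gives
$$\operatorname{Inf}_\alpha(x(\lceil t\rceil))\ge\tau-\frac{4Ls}m-\gamma>\frac\tau2.\tag{6}$$
By Lemma 7.3(2), each $t$ therefore lies in at most $d$ of the sets.

Corollary 5.4 now gives an assignment $\alpha$ and points $t,t'\in O_\alpha$ with disjoint supports $I$ and $J$. By (5) and (6), $\alpha$ lies in both $A(\mathbf U_I)|_V$ and $A(\mathbf U_J)|_V$. ∎

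## 8 Limits of Definable Reductions

The *$p$-type* of a tuple of at most $p$ vertices is the set of formulas of $p$-variable counting logic that it satisfies. Tuples in two graphs have the same $p$-type exactly when Duplicator wins the bijective $p$-pebble game from that position [Hel96]. In each round, Spoiler lifts a pair of pebbles, Duplicator names a bijection, and Spoiler places the pair on a vertex and its image. The pebbles must always define a partial isomorphism.

**Definition 8.1 (Definable Reduction).** Let $q\ge2$ and $p\ge qk$. A *$(k,q,p)$-definable reduction* specifies, for each graph $G$, a finite index set $N$ and a map $H\mapsto R_G(H)$ of the following form.

- The *elements* (vertices or variables) of $R_G(H)$ are pairs $(\bar a,i)\in V(H)^k\times N$. Whether a pair is an element depends only on $i$ and the $p$-type of $\bar a$.
- Edges or constraints involve at most $q$ elements. Their presence, predicates and nonnegative weights depend only on the indices of these elements and the $p$-type of their concatenated tuples.

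The rules and the size of $N$ may depend on $G$ arbitrarily.

Such a map sends isomorphic graphs to isomorphic instances. It is used with prior $R_G(G)$ and query $R_G(H)$. The definition includes all interpretations without quotients in fixed-point logic with counting.

**Theorem 8.2.** *For all $k,q,p$ and $\delta>0$, there are graphs $G\not\cong H$ of the same order such that every $(k,q,p)$-definable reduction satisfies the following, where $R=R_G(G)$ and $R'=R_G(H)$.*

1. *For Coloring, $\chi(R')\le(k+1)\chi(R)$.*
2. *For Max-CSP, Independent Set and Clique, $\mathit{OPT}(R')\ge(1-\delta)\mathit{OPT}(R)$.*
3. *For Vertex Cover, $\mathit{OPT}(R')\le(1+2\delta)\mathit{OPT}(R)$.*

*The same bounds hold with $R$ and $R'$ exchanged.*

*Proof.* Choose an even integer $n\ge\max\{p+2,\ 2k+2,\ 2qk/\delta\}$.

**The Graphs.** For $v\in[n]$, the *fiber* of $v$ consists of the pairs $(v,\sigma)$, where $\sigma\in\mathbb F_2^{[n]\setminus\{v\}}$ has coordinate sum zero. For $b:\binom{[n]}2\to\mathbb F_2$, let $G_b$ be the graph on all fibers in which $(u,\sigma)$ and $(v,\sigma')$ are adjacent if
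$$u\ne v\quad\text{and}\quad\sigma(v)+\sigma'(u)=b(uv).$$
Write $G_e$ when $b$ is the indicator of a single pair $e$. Let $G=G_0$ and $H=G_{\{1,2\}}$.

The zero vectors form an $n$-clique in $G$. An $n$-clique in $H$ would use one vertex of each fiber, and summing its equations would give $0=1$. Hence $G\not\cong H$.

For distinct $u,v,v'$, flipping the coordinates $v$ and $v'$ throughout the fiber of $u$ is an isomorphism $G_{uv}\to G_{uv'}$ that fixes every other fiber pointwise. Thus all graphs $G_e$ are isomorphic to $H$ by maps that preserve each fiber.

**Types.** A tuple *avoids* $e=uv$ if it has no vertex in the fibers of $u$ and $v$. We claim that a tuple avoiding $e$ has the same $p$-type in $G$ and $G_e$.

Duplicator maintains that, up to an isomorphism of the second graph, the position is $(G,\bar a),(G_e,\bar a)$ for some $e$ avoided by $\bar a$. Such a position is a partial isomorphism. In this representation she plays the identity. Suppose that Spoiler pebbles the fiber of $v$, where $e=uv$. Since $n\ge p+2$, some fiber $v'\ne u$ is unpebbled. The isomorphism $G_{uv}\to G_{uv'}$ fixes all pebbles and restores the invariant. This proves the claim.

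Consequently, for every $e$, the subinstances of $R$ and $R'$ induced by the elements avoiding $e$ are isomorphic. Fix disjoint pairs $e_1,\dots,e_{n/2}$. Each element avoids all but at most $k$ of them.

**Coloring.** Each element avoids one of $e_1,\dots,e_{k+1}$. So the vertices of $R'$ are covered by $k+1$ induced subgraphs, each of which is $\chi(R)$-colorable.

**Maximization.** Take an optimal solution of $R$ and a random $e_j$. A given element or constraint avoids $e_j$ with probability at least $1-2qk/n\ge1-\delta$. For some $j$, the part of the solution that avoids $e_j$ thus has value at least $(1-\delta)\mathit{OPT}(R)$. Transfer this part to $R'$. For a Max-CSP, assign the remaining variables arbitrarily.

**Vertex Cover.** Classify the elements by index and $p$-type. By the claim for the empty tuple, each class has the same size in $R$ and $R'$. Since $p\ge2k$, the number of neighbors that an element has in a given class depends only on its own class, and is the same in both graphs. Averaging a fractional vertex cover over the classes therefore preserves feasibility. So some function of the classes is an optimal fractional vertex cover of both graphs.

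Let $Z$ consist of the elements of value $1/2$, and $Z^+$ of those of larger value. The Nemhauser–Trotter theorem [NT75] states that some minimum vertex cover contains $Z^+$ and is contained in $Z^+\cup Z$. Conversely, $Z^+$ together with any cover of $R[Z]$ is a cover. Writing $\alpha$ for the independence number, we get
$$\mathit{OPT}(R)=|Z^+|+|Z|-\alpha(R[Z]),$$
and likewise for $R'$. Restricting to $Z$ gives another definable reduction, so part 2 applies to it. Hence $\mathit{OPT}(R')\le\mathit{OPT}(R)+\delta|Z|$. Finally, $|Z|/2\le\mathit{OPT}(R)$, because the fractional cover is optimal.

All three arguments are symmetric in $R$ and $R'$. ∎

## 9 Conclusion

It remains to combine the preceding sections and to encode Graph Isomorphism as a formula of bounded width.

### 9.1 Proof of the Main Theorems

*Proof of Theorem 1.2.* Lemma 7.2 gives the running time and properties 1 and 2. If $\Gamma(\Phi)$ is $c$-colorable, then $\Phi$ has an intersecting list system by Theorem 7.1, and is satisfiable by Theorem 6.2. This is property 3. ∎

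*Proof of Theorem 1.1.* Let $G$ and $H$ have $n$ vertices each, with $V(G)=[n]$.

**Reduction.** The formula $\Phi(G,H)$ has variables $y_{v,j}$ for $v\in V(H)$ and $0\le j\le n$. The variable $y_{v,j}$ says that the image of $v$ is at most $j$. For every $v$, include the unit clauses $\neg y_{v,0}$ and $y_{v,n}$. For distinct $v,v'\in V(H)$ and all $j,j'\in[n]$, include
$$y_{v,j-1}\vee\neg y_{v,j}\vee y_{v',j'-1}\vee\neg y_{v',j'}$$
if $j=j'$, or if exactly one of $vv'\in E(H)$ and $jj'\in E(G)$ holds.

An isomorphism gives a satisfying assignment. Conversely, in a satisfying assignment each $v$ has some $j$ with $y_{v,j-1}=0$ and $y_{v,j}=1$. Choosing one such $j$ for each $v$ gives an isomorphism.

Apply Theorem 1.2 with $w=4$, and let $R_G(H)$ be the disjoint union of $\Gamma(\Phi(G,H))$ and $C_{2g+1}$. Then:

- $\chi(R_G(G))=3$. The identity of $G$ yields a homomorphism to $C_{2g+1}$, and hence an optimal coloring, in polynomial time.
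- If $H\cong G$, then $\Phi(G,H)\cong\Phi(G,G)$, so $R_G(H)\cong R_G(G)$.
- If $H\not\cong G$, then $\chi(R_G(H))>c$.

**Polynomial Preprocessing.** An algorithm as in the theorem, with prior $R_G(G)$ and query $R_G(H)$, decides whether $G\cong H$. Thus $\mathsf{GI}\in\mathsf P$.

A $\rho$-approximation for Coloring is such an algorithm when $c\ge3\rho$, because it returns a number at most $c$ exactly when $G\cong H$. Complementing both graphs gives the result for Clique Cover. For promise homomorphism with $A$ non-bipartite and $B$ loopless, choose $g$ with $C_{2g+1}\to A$ and take $c=|V(B)|$.

**Unbounded Preprocessing.** The data structure for $R_G(G)$ is now polynomial-size advice with which copies of $G$ can be recognized in polynomial time. We apply the protocol of [DDH+26, Section 9.1].

Merlin sends the data structure. Arthur picks $G$ or $H$ at random and relabels it randomly, obtaining $H'$. He runs the query $R_G(H')$ within the polynomial time bound and checks that the answer identifies his choice. He accepts if two independent trials succeed.

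If $G\not\cong H$, the correct data structure always passes. If $G\cong H$, then $H'$ is independent of Arthur's choice, so any message passes with probability at most $1/4$. Hence $\mathsf{GI}\in\mathsf{coMA}$. ∎

*Proof of Theorem 1.3.* Its formal statement is Theorem 8.2. ∎

### 9.2 Remarks on the Reduction

**Definability.** Our map $H\mapsto R_G(H)$ is definable with $k=\ell$, up to duplicating vertices, which does not change the chromatic number. Represent a point by an $\ell$-tuple of vertices of $H$. The index records the size of $U$, the second subscripts of its variables, and a table of phases. Link lengths depend only on the indices and on adjacencies and equalities within the two tuples. Path lengths can then be expressed with $3\ell$ variables. So definable reductions attain every constant gap for Coloring, and by Theorem 8.2 they attain no unbounded gap.

**The Assumptions.** For randomized algorithms, the first part of Theorem 1.1 holds with $\mathsf{BPP}$ in place of $\mathsf P$. We stated the second part under $\mathsf{GI}\notin\mathsf{coMA}$ to match [DDH+26], although standard derandomization hypotheses contradict that assumption [KvM02]. The proof needs only a weaker one: for every polynomial, some graph has an isomorphism class that no circuit of that size recognizes.

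## References

- **[AD19]** A. Atserias and A. Dawar. Definable inapproximability: new challenges for Duplicator. *J. Logic Comput.*, 2019.
- **[Aus16]** T. Austin. On the failure of concentration for the $\ell_\infty$-ball. *Israel J. Math.*, 2016. arXiv:1309.3315.
- **[Bab16]** L. Babai. Graph isomorphism in quasipolynomial time. *STOC*, 2016.
- **[BB79]** E. G. Bajmóczy and I. Bárány. On a common generalization of Borsuk's and Radon's theorem. *Acta Math. Acad. Sci. Hungar.*, 1979.
- **[BBKO21]** L. Barto, J. Bulín, A. Krokhin and J. Opršal. Algebraic approach to promise constraint satisfaction. *J. ACM*, 2021.
- **[BK22]** L. Barto and M. Kozik. Combinatorial gap theorem and reductions between promise CSPs. *SODA*, 2022.
- **[CFI92]** J.-Y. Cai, M. Fürer and N. Immerman. An optimal lower bound on the number of variables for graph identification. *Combinatorica*, 1992.
- **[DDH+26]** D. Dorfman, S. Döring, M. G. Herold, D. Neuen, J. Spoerhase, D. Nanongkai and Z. Wu. Can we break fine-grained and NP-hardness barriers if we've seen the graph before? The Isomorphic-Priors model. arXiv:2609.37979, 2026.
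- **[DRS05]** I. Dinur, O. Regev and C. Smyth. The hardness of 3-uniform hypergraph coloring. *Combinatorica*, 2005.
- **[FMW26]** Y. Fei, D. Minzer and S. Wang. On the hardness of 4-to-1 games with perfect completeness. arXiv:2610.12378, 2026.
- **[Hel96]** L. Hella. Logical hierarchies in PTIME. *Inform. and Comput.*, 1996.
- **[HJ26]** M. Hajiaghayi and M. JafariRaviz. Deterministic $n^{O(\log n)}$ graph isomorphism algorithm via inherited decompositions. arXiv:2611.01399, 2026.
- **[KOWŽ23]** A. Krokhin, J. Opršal, M. Wrochna and S. Živný. Topology and adjunction in promise constraint satisfaction. *SIAM J. Comput.*, 2023.
- **[KvM02]** A. Klivans and D. van Melkebeek. Graph nonisomorphism has subexponential size proofs unless the polynomial-time hierarchy collapses. *SIAM J. Comput.*, 2002.
- **[NT75]** G. L. Nemhauser and L. E. Trotter. Vertex packings: structural properties and algorithms. *Math. Programming*, 1975. For the form used here, see M. Cygan et al., *Parameterized Algorithms*, Springer, 2015, Section 2.5.
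- **[OAI26]** OpenAI. Hardness of finding large independent sets in three-colorable graphs. Preprint, September 2026, github.com/openai/math.
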